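\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{exam}{Example}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\V{\mathcal{V}}
\def\K{\mathcal{K}}
\def\tW{\widetilde W}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\begin{document}
\begin{center}
{\LARGE\bf Mixed Hodge structure of affine hypersurfaces\\[4pt]
without conditions at infinity}
\footnote{Math. classification: 14C30, 32S35, 32S40}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We describe the mixed Hodge structure of each regular fiber of a tame
polynomial $f$ by means of the multiplication by $f$ in its Milnor vector
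space, filtered by the growth of periods at infinity. This gives one set of
Gauss-Manin derivatives of polynomial forms which is a basis, compatible with
both filtrations, on all regular fibers at once. Movasati obtained such a basis
for strongly tame polynomials, away from a finite set of regular values. With a
logarithmic Brieskorn module, our description holds for the relative cohomology
of any regular function on a smooth quasi-projective variety, and so for every
polynomial. We also show that in general the forms cannot be monomials and that
the graded pieces of the non-localized Brieskorn module need not be free.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
A theorem of P. Griffiths \cite{gr69} reads the Hodge filtration of a smooth
projective hypersurface from the pole order of rational forms. J. Steenbrink
\cite{st77} did the same for the fibers of a quasi-homogeneous polynomial. In
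\cite{mo} H. Movasati treated the strongly tame polynomials, that is, those
whose last quasi-homogeneous piece, for some positive weights, has an isolated
singularity. He showed that certain derivatives $\nabla^k\eta_\beta$ of monomial
forms give a basis of the cohomology of $f^{-1}(c)$ compatible with the mixed
Hodge structure. Here $c$ must avoid a finite set $\tilde C$, which contains the
set $C$ of critical values and may be larger. Three questions are left open in
\cite{mo} (see also \cite{mov04}). Does the result extend to the tame
polynomials of C. Sabbah \cite{sab} and to Lefschetz pencils? Can one have
$\tilde C=C$? Are the graded pieces of the Brieskorn module itself free? In this
article we answer these questions, and we remove the condition at infinity
altogether.

Let $f\in\C[x_1,\ldots,x_{n+1}]$, $n\geq1$, be non-constant and put
$L_c:=f^{-1}(c)$. We write $\Omega^i$ for the polynomial $i$-forms and set
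$$
H'=\frac{\Omega^n}{df\wedge\Omega^{n-1}+d\Omega^{n-1}},\qquad
H''=\frac{\Omega^{n+1}}{df\wedge d\Omega^{n-1}},\qquad
J=\frac{\Omega^{n+1}}{df\wedge\Omega^{n}}.
$$
These are $\C[t]$-modules, with $t$ acting as $f$. We call $f$ {\it tame} if
$\mu:=\dim J$ is finite and $\dim H^n(L_c,\C)=\mu$ for generic $c$. Strongly
tame polynomials and the cohomologically tame polynomials of \cite{sab} have
this property. For a tame $f$ the map $\eta\mapsto df\wedge\eta$ embeds $H'$ in
$H''$, and the two modules have the same localization $H_C$ away from $C$. The
Gauss-Manin connection on $H_C$ is determined by $\nabla\eta=d\eta$. As in
\cite{mo}, an element of one of these modules belongs to $F^p$ (resp. $W_m$) if
its restriction to almost every fiber does.

For $\omega\in H''$ let $A(\omega)$ be the infimum of the numbers $a$ such that
$$
\int_{\delta_t}\frac{\omega}{df}=O(t^{a-1}),\qquad t\to+\infty,
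$$
for all continuous families of cycles $\delta_t\in H_n(L_t,\Z)$. We call these
integrals the periods of $\omega$. Put
$\Lambda_a=\{\omega\in H''\mid A(\omega)\leq a\}$ and let $J_a$ be its image in
$J$. We define $\Lambda_{<a}$ and $J_{<a}$ similarly. The jumps of $J_\bullet$
form the spectrum at infinity of \cite{sab}. For integers $k\geq1$ and $j\geq0$
let $\Lambda_{k,n+j}\subset\Lambda_k$ be the vector space spanned by
\begin{itemize}
\item the forms all of whose periods are $o(t^{k-1}\log^jt)$, and
\item the forms $f\,d\eta-(k-1)\,df\wedge\eta$ with $A(d\eta)\leq k-1$.
\end{itemize}
We denote by $J_{k,n+j}$ its image in $J$.

\begin{theo}
\label{main}
Let $f$ be a tame polynomial, $1\leq k\leq n+1$ and $m=n+j\geq n$. Then
\begin{equation}
\label{jkm}
J_{k,m}=fJ_{k-1}+\{v\in J_k\mid f^jv\in J_{<k+j}\}.
\end{equation}
\begin{enumerate}
\item For every $c\in\C\setminus C$ the map
$\omega\mapsto\Res_{L_c}\frac{\omega}{(f-c)^k}$ sends $\Lambda_{k,m}$ onto
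$F^{n+1-k}\cap W_m\subset H^n(L_c,\C)$ and induces an isomorphism
$$
J_{k,m}/(f-c)J_{k-1}\cong\Gr_F^{n+1-k}W_mH^n(L_c,\C).
$$
\item Let $B_{k,m}\subset\Lambda_{k,m}$ be the finite set constructed below, and
write each of its elements as $\omega=d\eta$. Then the forms
$$
\nabla^{k-1}\omega=\nabla^k\eta,\qquad\omega\in B_{k,m},
$$
are a basis of $\Gr_F^{n+1-k}\Gr^W_mH_C$. They restrict to a basis of
$\Gr_F^{n+1-k}\Gr^W_mH^n(L_c,\C)$ for every regular value $c$.
\end{enumerate}
\end{theo}

For $m>n$ the set $B_{k,m}$ is any lift of a basis of $J_{k,m}/J_{k,m-1}$. For
$m=n$ we put
$$
E^0=J_{k,n},\qquad E^s=\{v\in J\mid v,fv,\ldots,f^{s-1}v\in J_{k-1}\},\quad
s\geq1.
$$
We choose for each $s\geq0$ a basis of a complement of $E^{s+1}+fE^{s+1}$ in
$E^s$, and we lift all these vectors to $\Lambda_{k,n}$. Thus only linear
algebra is needed once the filtered Brieskorn module is known. For
cohomologically tame polynomials the latter is computed by the algorithm of
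M. Schulze \cite{sch}. For strongly tame polynomials $A$ is given by the
weighted degree (see \S\ref{examples}).

Counting dimensions shows that Theorem \ref{main} can hold only for tame
polynomials. For instance $f=x+x^2y$ has $J=0$ and $H^1(L_c,\C)\neq0$. In
general one has to use forms with logarithmic poles. Let $f$ be any non-constant
regular function on a smooth connected quasi-projective variety $U$ of dimension
$n+1$. Choose a smooth variety $X\supset U$ such that $D=X\setminus U$ is a
simple normal crossing divisor and $f$ extends to a projective morphism
$X\to\C$. For an integer $i$ put
\begin{align*}
G&=\HH^i\big(X,(\Omega_X^\bullet(\log D)[\tau,\tau^{-1}],\,d-\tau df\wedge)\big),\\
J&=\HH^i\big(X,(\Omega_X^\bullet(\log D),\,df\wedge)\big).
\end{align*}
The operators $\nabla=\tau$ and $t=f-\partial_\tau$ act on $G$. The role of
$H''$ is played by the $i$-th hypercohomology $\Lambda\subset G$ of the
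subcomplex with terms $\tau^{q-n-1}\Omega_X^q(\log D)[\tau^{-1}]$. One has
$\Lambda/\nabla^{-1}\Lambda=J$. The set $C$ now consists of the critical values
of $f$ in $U$ and the eigenvalues of $f$ on the spaces $J$ of degrees $i$ and
$i+1$. These eigenvalues are singular points of the Gauss-Manin systems of $f$.
For $c\notin C$ we have $G/(t-c)G=H^i(U,L_c,\C)$. If $U=\C^{n+1}$, this is the
reduced cohomology of $L_c$ in degree $i-1$.

Let $V_\bullet G$ be the Kashiwara-Malgrange filtration at $\tau=0$, indexed so
that $N=\nabla t-a$ is nilpotent on $\Gr^V_aG$. Let $\tW_wG$ be the image of the
hypercohomology of $W_{w-i}\Omega_X^\bullet(\log D)[\tau,\tau^{-1}]$, where $W$
is the filtration of \cite{de71}. For $k\in\Z$ the monodromy filtration
$R_\bullet$ of $N$ on $\Gr_k^VG$ relative to $\tW$ exists (see
\S\ref{weight}). We put $\Lambda_a=\Lambda\cap V_aG$ and
\begin{equation}
\label{lkm}
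\Lambda_{k,m}=\{\omega\in\Lambda_k\cap\tW_{m+1}G\mid
[\omega]\in N\tW_{m+1}+R_m\hbox{ in }\Gr_k^VG\}.
\end{equation}
Again $J_a$ and $J_{k,m}$ are the images in $J$. We will see that for a tame
polynomial and $i=n+1$ all these notations agree with the previous ones.

\begin{theo}
\label{general}
Let $U$, $f$ and $i$ be arbitrary and let $k,m\in\Z$.
\begin{enumerate}
\item For every $c\in\C\setminus C$ the map $\omega\mapsto\nabla^{k-1}\omega$
sends $\Lambda_{k,m}$ onto $F^{n+1-k}\cap W_m\subset H^i(U,L_c,\C)$ and induces
an exact sequence
$$
0\to J_{k-1}\cap J_{k,m}\xrightarrow{\,f-c\,}J_{k,m}\to
\Gr_F^{n+1-k}W_mH^i(U,L_c,\C)\to0.
$$
\item Lemma \ref{pencil} produces a finite set $B_{k,m}\subset\Lambda_{k,m}$
such that the elements $\nabla^{k-1}\omega$, $\omega\in B_{k,m}$, give a basis
of $\Gr_F^{n+1-k}\Gr_m^WH^i(U,L_c,\C)$ for all $c\in\C\setminus C$.
\end{enumerate}
\end{theo}

One would like to improve Theorem \ref{main} further, by not localizing at $C$
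or by using only monomial forms. Neither is possible in general, even for
strongly tame polynomials.

\begin{theo}
\label{sharp}
\begin{enumerate}
\item Let $f$ be a tame polynomial and let $H$ be $H'$ or $H''$. The
$\C[t]$-modules $\Gr_F^p\Gr_n^WH$ are free. All the modules $\Gr_F^p\Gr_m^WH$
are free if $n=1$ and $H=H''$, and also if $J_{<1}$ generates the
$\C[t]$-module $J$.
\item Let $f=y^3-3y+x_1^{3n}+\cdots+x_n^{3n}$. Then $\C[t]/(t^2-4)$ is a direct
summand of $\Gr_F^{n-1}\Gr_{n+1}^WH'$ for all $n\geq1$, and of
$\Gr_F^{n-2}\Gr_{n+1}^WH''$ for all $n\geq2$.
\item For $f=y^2+x^4+2x^2+4x$ no choice of the numbers $d_\beta$ in
\cite[Theorem 1]{mo} gives $\tilde C=C$. In particular, the statement $(*)$
proposed in \cite[Remark 2]{mo} is false.
\end{enumerate}
\end{theo}

For $n$ even, a cycle $\delta\in H_n(L_c,\Z)$ is called Hodge if it is
annihilated by $F^{\frac n2+1}\cap W_n$ (see \cite[\S2]{mo}). The description of
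such cycles in \cite[Corollary 1]{mo} now extends to all tame polynomials and
all regular values.

\begin{coro}
\label{cycles}
Let $f$ be a tame polynomial, $n$ even and $c\in\C\setminus C$. A cycle
$\delta_c\in H_n(L_c,\Z)$ is Hodge if and only if
$$
\Big(\frac{\partial^k}{\partial t^k}\int_{\delta_t}\eta\Big)\Big|_{t=c}=0,
\qquad d\eta\in B_{k,n},\quad1\leq k\leq\frac n2,
$$
where $\delta_t$ is the continuation of $\delta_c$ to the nearby fibers.
\end{coro}

Besides \cite{gr69,st77,mo}, descriptions of an individual fiber by a Jacobian
ring were given by V. Batyrev \cite{ba} and J. Stienstra \cite{sti} for
non-degenerate hypersurfaces in a torus. Without transversality at infinity, the
closest results known to us concern the limit $t\to\infty$. Sabbah \cite{sab}
proved that the Brieskorn module of a cohomologically tame function gives the
limit Hodge filtration. He, A. Dimca and M. Saito identified the constant pieces
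$\Gr^W_mH^n(L_c)$, $m>n$, of a cohomologically tame polynomial in terms of the
monodromy at infinity (see \cite{ds03,ds}). For arbitrary $(U,f)$ the lattice
$\Lambda$ was studied by Sabbah and J.-D. Yu \cite{sy}, and Y. Qin and D. Zhang
\cite{qz} showed that the resulting irregular Hodge numbers are the limit Hodge
numbers of $H^i(U,L_t)$. These results give the dimensions of the pieces of the
Hodge filtration of a fiber. Theorems \ref{main} and \ref{general} give the
filtration itself, on every fiber outside $C$.

The article is organized as follows. In \S\ref{line} we recall what we need from
the theory of mixed Hodge modules, and we show that on the affine line the Hodge
filtration is generated by sections of logarithmic growth. In \S\ref{brieskorn}
we find these sections in the Brieskorn module, and in \S\ref{weight} we
determine their weights. \S\ref{grst} contains the first part of Theorem
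\ref{general} and its form in the tame case. In \S\ref{basis} we construct the
basis and finish the proofs of Theorems \ref{main} and \ref{general}. Examples
and the proof of Theorem \ref{sharp} are given in \S\ref{examples}.

\section{Hodge modules on the affine line}
\label{line}
We use M. Saito's algebraic mixed Hodge modules \cite{sa88,sa90}. We identify
such a module on the affine line with the regular holonomic
$\C[t]\langle\nabla\rangle$-module $M$ of its global sections, where
$\nabla=\partial_t$. Its Hodge filtration is a good filtration: the $F^pM$ are
finitely generated over $\C[t]$ and zero for $p\gg0$, and
$\nabla F^pM\subset F^{p-1}M$. We say that $M$ is smooth at $c$ if it is a
vector bundle near $c$. It is then a variation of mixed Hodge structures near
$c$. We index $F$ and $W$ so that they induce the Hodge and weight filtrations
of the fiber $M_c=M/(t-c)M$. Thus our $W_m$ is Saito's $W_{m+1}$. A mixed Hodge
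structure $K$ defines the constant module $K[t]$.

For $a\in\Q$ let $\V_a=\V_aM$ be the sheaf on $\PP^1$ which is $M$ on the affine
line and which at $\infty$ is the Deligne lattice of sections whose coordinates
in a flat frame are $O(|t|^{a-1}\log^r|t|)$ for some $r$. We have
$\V_{a-1}=\V_a(-\infty)$, and $\nabla t-a$ is nilpotent on $\V_a/\V_{<a}$. Let
$F^p\V_a\subset\V_a$ be the coherent subsheaf of sections which lie in $F^p$ on
the affine line. We put
$$
V_aM=H^0(\PP^1,\V_a)\subset M\quad(a\geq0),\qquad\psi M=\V_1/\V_{<1}.
$$
Subspaces of $M$ carry the induced filtrations, so that
$F^pV_aM=H^0(\PP^1,F^p\V_a)$. Let $N$ be the endomorphism $t\nabla$ of $\psi M$.
We denote by $H^{-1}(M)$ and $H^0(M)$ the kernel and the cokernel of $\nabla$.
They are the cohomology groups of the affine line with coefficients in $M$. We
write $H^j_!(M)$ for the cohomology with compact support. The following facts
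are standard.

\begin{itemize}
\item[(S1)] The space $\psi M$ is the unipotent part of the limit mixed Hodge
structure at infinity. Its Hodge filtration is induced by $F^p\V_1$. Its weight
filtration, which we denote by $R$, is the monodromy filtration of $N$ relative
to $W$. Up to a scalar, $N$ is a morphism of type $(-1,-1)$. The functors $\psi$
and $F^p\V_a$ are exact, and $\psi(K[t])=K$. There is an exact sequence of mixed
Hodge structures
$$
H^{-1}(M)\to\ker N\to H^0_!(M)\to H^0(M)\to(\coker N)(-1)\to H^1_!(M)\to0.
$$
See \cite{stzu} and \cite[\S2, in particular 2.24]{sa90}. The exactness of
$F^p\V_a$ at $\infty$ follows from that of the nearby cycles by Nakayama's
lemma.

\item[(S2)] For each $p$ the hypercohomology on $\PP^1$ of the complex
$\nabla:F^{p+1}\V_1\to F^p\V_0$ injects into the cohomology of the complex
$\nabla:M\to M$. Indeed, $\V_1\to\V_0\,dt$ is the de Rham complex with a
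logarithmic pole at $\infty$. It is filtered quasi-isomorphic to the de Rham
complex of the direct image of $M$ on $\PP^1$, and the direct image to a point
is strict \cite[3.11 and 2.14]{sa90}.

\item[(S3)] The elements of $M$ killed by a power of $\nabla$ form the constant
mixed Hodge submodule $H^{-1}(M)[t]$. The largest constant quotient of $M$ is
$H^1_!(M)(1)[t]$. If $M$ is pure of weight $m$, then it is semisimple and
$H^0_!(M)$ has weights $\leq m+1$. These statements follow from adjunction and
the weight formalism \cite[\S4]{sa90}.
\end{itemize}

The first assertion below is a vanishing theorem of Kodaira-Saito type, which
has a short proof on the line.

\begin{prop}
\label{sections}
For all $p$ and all $a\geq0$ we have $H^1(\PP^1,F^p\V_a)=0$. Hence the functors
$F^pV_a$ are exact and $F^pV_1M\to F^p\psi M$ is onto. If $M$ is smooth at $c$,
the sequence
\begin{equation}
\label{resolution}
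0\to F^pV_0M\xrightarrow{\,t-c\,}F^pV_1M\to F^pM_c\to0
\end{equation}
is exact.
\end{prop}
\begin{proof}
The sheaf $F^p\V_a/F^p\V_0$ is supported at $\infty$, so for each $p$ it is
enough to treat $a=0$. We use descending induction on $p$, the case $p\gg0$
being trivial. Put the complexes of (S2) in degrees $0$ and $1$. The second
hypercohomology of the first one is the cokernel of
$$
H^1(\PP^1,F^{p+1}\V_1)\to H^1(\PP^1,F^p\V_0).
$$
It is zero by (S2), because $M\to M$ has no term in degree $2$. The source is
zero by induction, and hence so is the target. The other assertions follow by
taking global sections in the corresponding exact sequences of sheaves. For
(\ref{resolution}) note that $t-c:F^p\V_0\to F^p\V_1$ is an isomorphism away
from $c$, including at $\infty$, and is injective at $c$.
\end{proof}

\section{Global Brieskorn modules}
\label{brieskorn}
Let $G$ be a mixed Hodge module on the affine line on which $\nabla$ is
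bijective. This is an exponential mixed Hodge structure in the sense of
M. Kontsevich and Y. Soibelman \cite{ks}. As in \cite[Appendix]{sy}, its Hodge
filtration defines the lattices
$$
G^p=\bigcup_{r\geq0}\nabla^{-r}F^{p-r}G.
$$
The union is increasing, $F^pG\subset G^p$ and
$G^{p+1}=\nabla^{-1}G^p\subset G^p$. The identity
\begin{equation}
\label{comm}
\nabla^rt=t\nabla^r+r\nabla^{r-1},\qquad r\in\Z,
\end{equation}
shows that the $G^p$ are $\C[t]$-modules and that $\nabla$ induces $\C[t]$-linear
isomorphisms between their successive quotients. We fix an integer $n$ and put
$\Lambda=G^n$ and $J=G^n/G^{n+1}$.

\begin{lemm}
\label{lattice}
\begin{enumerate}
\item For $p\ll0$ we have $G^p=F^pG$. The space $J$ is finite dimensional, and
$G$ is smooth exactly outside the eigenvalues of $t$ on $J$.
\item For $a\geq1$ we have $\nabla V_aG=V_{a-1}G$.
\item For all $p$ we have $G^p\cap V_1G=F^pV_1G$.
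\end{enumerate}
\end{lemm}
\begin{proof}
1. Since $F$ is a good filtration of a holonomic module, for $q\ll0$ the spaces
$\Gr_F^qG$ are finite dimensional and $\nabla:\Gr_F^qG\to\Gr_F^{q-1}G$ is onto.
So these maps are bijective for all $q$ below some $p_0$. If $q<p\leq p_0$ and
$u\in F^q\setminus F^{q+1}$, then $\nabla^ru\notin F^{q+1-r}$ for all $r\geq0$,
and so $u\notin G^p$. Therefore $G^p=F^pG$ and $\Gr_F^pG\cong J$ for $p\ll0$.
It follows that $G$ is coherent near $c$, that is smooth at $c$, if and only if
$c$ is not in the support of $J$.

2. Clearly $\nabla V_a\subset V_{a-1}$. An element $u\notin V_a$ has a non-zero
class in $\V_b/\V_{<b}$ for some $b>a$. On this space $t\nabla$ has the single
eigenvalue $b-1\neq0$. Hence $t\nabla u\notin V_a$ and $\nabla u\notin V_{a-1}$.
Since $\nabla$ is onto, the equality follows.

3. By Proposition \ref{sections}, the complex
$\nabla:F^pV_1G\to F^{p-1}V_0G$ computes the hypercohomology in (S2). This is
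zero because $\nabla:G\to G$ is bijective. Thus
$\nabla F^pV_1G=F^{p-1}V_0G$. Consequently, if $u\in V_1$ and
$\nabla u\in F^{p-1}$, then $u\in F^p$. As $V_1$ is stable under $\nabla$, we
conclude by induction on $r$ that $u\in V_1$ and $\nabla^ru\in F^{p-r}$ imply
$u\in F^p$.
\end{proof}

We define $V_aG$ for $a<0$ by requiring that $V_{a-1}G=\nabla V_aG$ for all $a$.
By (\ref{comm}) the operator $N=\nabla t-a$ is nilpotent on $\Gr^V_aG$, and for
$k\in\Z$ the isomorphism $\nabla^{k-1}:\Gr_k^VG\to\Gr_1^VG=\psi G$ commutes with
$N$. Put $\Lambda_a=\Lambda\cap V_aG$ and let $J_a$ be its image in $J$. For
$p=n+1-k$, Lemma \ref{lattice} says that $\nabla^{k-1}$ induces isomorphisms
\begin{equation}
\label{dictionary}
\begin{gathered}
\Lambda_k\cong F^pV_1G,\qquad J_k\cong\Gr_F^pV_1G,\\
J_{k-1}\cong\Gr_F^pV_0G,\qquad J_k/J_{<k}\cong\Gr_F^p\psi G.
\end{gathered}
\end{equation}
For the last one we have also used Proposition \ref{sections}. By (\ref{comm}),
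the maps induced on the graded pieces by $t:V_0G\to V_1G$ and by
$N:\psi G\to\psi G$ both correspond to the action of $t$ on $J$. The map induced
by $\nabla:V_1G\to V_1G$ corresponds to the inclusion $J_{k-1}\subset J_k$.

We have $J_k=0$ for $k\ll0$ and $J_k=J$ for $k\gg0$. In particular $V_1G$, and
hence every $V_aG$, is finitely generated over $\C[\nabla]$. So $V_\bullet G$ is
the Kashiwara-Malgrange filtration at $\tau=\nabla=0$ (see \cite[\S1]{sab}). Note
also that $J=0$ implies $V_1G=0$ and therefore $G=0$.

We now turn to a function $f:U\to\C$, with $X$ and $D$ as in the Introduction.
Let $\K=f_*\Q_U$ in the derived category of mixed Hodge modules, and let $M$ be
its $i$-th cohomology module. By \cite[2.14, 2.15 and 3.11]{sa90},
$$
M=\HH^i\big(X,(\Omega_X^\bullet(\log D)[\tau],\,d-\tau df\wedge)\big),
$$
and the filtrations are obtained as follows. Let $\mathcal F^p$ be the
subcomplex with terms $\bigoplus_{0\leq l\leq q-p-1}\Omega_X^q(\log D)\tau^l$.
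In every degree $i$ its hypercohomology injects into $M$, with image $F^pM$. The
submodule $W_mM$ is the image of the hypercohomology of
$W_{m+1-i}\Omega_X^\bullet(\log D)[\tau]$. If one forgets the filtrations, $M$ is
also computed by the restriction of the complex to $U$.

\begin{lemm}
\label{geometric}
The module $G=M[\nabla^{-1}]$ is a mixed Hodge module and $M\to G$ is a morphism.
The objects $G$, $\Lambda$, $J$ are those of the Introduction, and $t$ acts on
$J$ as $f$. For $c\notin C$ the module $G$ is smooth at $c$, and
$G_c=H^i(U,L_c,\C)$ as a mixed Hodge structure.
\end{lemm}
\begin{proof}
This is essentially known (see \cite{ks,sy,qz}), and we recall the argument. Let
$e$ be the map from the line to a point and let $\K'$ be the cone of
$e^*e_*\K\to\K$. Then $e_*\K'=0$. A module on the line has cohomology only in two
adjacent degrees, so $\nabla$ is bijective on each cohomology module
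$\mathcal H^i\K'$. The kernel and the cokernel of $M\to\mathcal H^i\K'$ are
subquotients of $H^{i-1}(U)[t]$ and $H^i(U)[t]$. They disappear when $\nabla$ is
inverted, and so $\mathcal H^i\K'=G$.

Every element of $G$ is moved into the image of $M$ by a power of $\nabla$, and
$M\to G$ is strict. Hence $G^n$ is the direct limit of the $F^{n-r}M$ under
$\nabla$. This is the hypercohomology of $\bigcup_r\tau^{-r}\mathcal F^{n-r}$,
which is the subcomplex used in the Introduction. Similarly $G^n/G^{n+1}$ is the
limit of the spaces $\Gr_F^pM=\HH^i(\mathcal F^p/\mathcal F^{p+1})$. For $p<0$ the
complex $\mathcal F^p/\mathcal F^{p+1}$ is $(\Omega_X^\bullet(\log D),-df\wedge)$,
and $t$ acts on it as $f$.

Let $\iota$ be the inclusion of a point $c\notin C$. The fiber $L_c$ is a smooth
divisor, so base change gives $\iota^!\K(1)[2]=R\Gamma(L_c,\Q)$. Therefore
$\iota^!\K'(1)[2]$ is the cone of the restriction
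$R\Gamma(U,\Q)\to R\Gamma(L_c,\Q)$. By Lemma \ref{lattice}, the modules
$\mathcal H^i\K'$ and $\mathcal H^{i+1}\K'$ are smooth at $c$. Taking the
cohomology in degree $i-1$ we get $G_c=H^i(U,L_c,\C)$. The mixed Hodge structure
so obtained is Deligne's by \cite{sa00}.
\end{proof}

If $U=\C^{n+1}$, $n\geq1$ and $i=n+1$, the proof shows that $G=M$. In this case
$G_c=H^n(L_c,\C)$, and the class of $\omega\in\Omega^{n+1}$ in $G_c$ is that of
the Gelfand-Leray form $\omega/df$.

\section{The weight filtration}
\label{weight}
Let again $G$ be any mixed Hodge module on the line on which $\nabla$ is
bijective. Following \cite{ks} we put
$$
\tW_wG=\bigcup_{r\geq0}\nabla^{-r}W_{w-1}G.
$$
By (S3) this is a mixed Hodge submodule and $\tW_wG/W_{w-1}G$ is constant. The
operator $\nabla$ is bijective on $\tW_wG$. In the geometric case, the description
of $W_\bullet M$ in \S\ref{brieskorn} and the strictness of $M\to G$ show that
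$\tW$ is the filtration of the Introduction.

\begin{lemm}
\label{quotient}
Let $G\to K[t]$ be the largest constant quotient of $G$. Then the kernel of
$\psi G\to K$ is $N\psi G$. Moreover $\ker N\cong H^0_!(G)$ as a mixed Hodge
structure.
\end{lemm}
\begin{proof}
We have $H^{-1}(G)=H^0(G)=0$. So (S1) and (S3) give $\ker N\cong H^0_!(G)$ and
$\dim\coker N=\dim K$. The map $\psi G\to K$ is onto and it vanishes on $\im N$,
because $N=0$ on $\psi(K[t])$.
\end{proof}

The first part of the next proposition amounts to a theorem of Sabbah, of which
other proofs are given in \cite{ds}. We include a proof in our setting.

\begin{prop}
\label{weights}
\begin{enumerate}
\item The weight filtration $R$ of $\psi G$ is the monodromy filtration of $N$
relative to $\tW$.
\item An element $u\in V_1G$ lies in $W_mG$ if and only if $u\in\tW_{m+1}G$ and
its class $[u]\in\psi G$ lies in $N\psi\tW_{m+1}G+R_m$.
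\end{enumerate}
\end{prop}
\begin{proof}
1. We know that $NR_l\subset R_{l-2}$ and that $\psi$ is exact. So we must show,
for $G'=\Gr^{\tW}_wG$ and $l\geq1$, that
$N^l:\Gr^R_{w+l}\psi G'\to\Gr^R_{w-l}\psi G'$ is bijective.

Let $P$ be the image of $W_{w-1}G$ in $G'$. It is pure of weight $w-1$, and
$G'/P=K[t]$ is constant with weights $\geq w$. Since $\nabla$ is injective on the
semisimple module $P$, this module has no non-zero constant quotient. Hence
$K[t]$ is the largest constant quotient of $G'$, and Lemma \ref{quotient} gives
$N\psi G'=\psi P$. Since $H^0_!(K[t])=0$, the space $\ker N\cong H^0_!(G')$ is a
quotient of $H^0_!(P)$, and so it has weights $\leq w$. Now we factor $N^l$ as
$$
\Gr^R_{w+l}\psi G'\xrightarrow{\,N\,}\Gr^R_{w+l-2}\psi P
\xrightarrow{\,N^{l-1}\,}\Gr^R_{w-l}\psi P\to\Gr^R_{w-l}\psi G'.
$$
The first arrow is bijective because $\ker N$ has weights $\leq w$. The second is
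bijective because on $\psi P$ the filtration $R$ is the monodromy filtration
centered at $w-1$. The third is bijective because $K$ has weights $\geq w$.

2. We have $W_mG\subset\tW_{m+1}G$, and the filtrations of a submodule are the
induced ones. So we may assume that $G=\tW_{m+1}G$. Then $G/W_mG$ is constant,
and the kernel of the largest constant quotient $\pi:G\to K[t]$ is contained in
$W_mG$. By strictness, $u\in W_mG$ if and only if $\pi(u)\in(W_mK)[t]$. For
$u\in V_1G$ the element $\pi(u)$ belongs to $V_1(K[t])=K$, and it is the image of
$[u]$ under $\psi G\to K$. This map has kernel $N\psi G$ and sends $R_m$ onto
$W_mK$.
\end{proof}

\section{Griffiths-Steenbrink Theorem for a regular function}
\label{grst}
{\it Proof of Theorem \ref{general}, part 1.}
Put $p=n+1-k$. By (\ref{dictionary}), Proposition \ref{weights} and the
definition (\ref{lkm}), the map $\nabla^{k-1}$ induces isomorphisms
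\begin{equation}
\label{dictionary2}
\Lambda_{k,m}\cong F^pV_1W_mG,\qquad J_{k,m}\cong\Gr_F^pV_1W_mG.
\end{equation}
We apply (\ref{resolution}) to the module $W_mG$ and use Lemma \ref{geometric}.
This shows that $\Lambda_{k,m}$ is mapped onto $F^p\cap W_m\subset G_c$. Dividing
the sequence for $p$ by the one for $p+1$ we obtain the exact sequence
$$
0\to\Gr_F^pV_0W_mG\xrightarrow{\,t-c\,}\Gr_F^pV_1W_mG\to\Gr_F^pW_mG_c\to0.
$$
It remains to identify the first term. The functors $\Gr_F^pV_0$ and
$\Gr_F^pV_1$ are exact by Proposition \ref{sections}, and for $Q=G/W_mG$ the map
$\Gr_F^pV_0Q\to\Gr_F^pV_1Q$ is injective. Therefore, inside $\Gr_F^pV_1G=J_k$,
$$
\Gr_F^pV_0W_mG=\Gr_F^pV_0G\cap\Gr_F^pV_1W_mG=J_{k-1}\cap J_{k,m}.
$$
\qed

\medskip
Taking $m\gg0$ and summing over $k$, we see that $\dim J=\dim H^i(U,L_c,\C)$.

Suppose now that $U$ is affine and $i=n+1$. We write $\Omega^q$ for the regular
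$q$-forms on $U$ and put $J_f=\Omega^{n+1}/df\wedge\Omega^n$. We call $f$ tame if
$\dim J_f$ is finite and equal to $\dim H^{n+1}(U,L_c,\C)$ for generic $c$. For
polynomials this is the definition of the Introduction. In the tame case the
compactification plays no role.

\begin{prop}
\label{tame}
Let $f$ be a tame function on a smooth affine variety $U$. Then $J=J_f$, the set
$C$ is the set of critical values of $f$, and
\begin{equation}
\label{naive}
\Lambda=\Omega^{n+1}[\tau^{-1}]\big/(\tau^{-1}d-df\wedge)\Omega^n[\tau^{-1}].
\end{equation}
We have $\tW_nG=0$ and $\tW_{n+1}G=G$. For $m=n+j\geq n$,
\begin{equation}
\label{tamelkm}
\Lambda_{k,m}=\{\omega\in\Lambda_k\mid[\omega]\in\im N+\ker N^j\hbox{ in }
\Gr_k^VG\},
\end{equation}
and $J_{k,m}$ is given by (\ref{jkm}).
\end{prop}
\begin{proof}
Let $\Sigma\subset U$ be the finite set of critical points. The complex
$(\Omega_X^\bullet(\log D),df\wedge)$ is acyclic on $U\setminus\Sigma$. The
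Mayer-Vietoris sequence of $X=U\cup(X\setminus\Sigma)$ shows that the restriction
$J\to J_f$ is onto. Both spaces have the same dimension, so it is bijective. In
degree $n+2$ we have $G=0$ because $U$ is affine, and so $J=0$ in that degree. The
eigenvalues of $f$ on $J_f$ are the critical values, and this gives the assertion
on $C$.

Let $\hat\Lambda$ be the right hand side of (\ref{naive}). The complex
$(\Omega^\bullet,df\wedge)$ is exact in degree $n$, so $\tau^{-1}$ is injective on
$\hat\Lambda$. Thus $\Lambda\subset\hat\Lambda\subset G$ and
$\hat\Lambda/\nabla^{-1}\hat\Lambda=J_f$. The injectivity of $J\to J_f$ means that
$\Lambda\cap\nabla^{-1}\hat\Lambda=\nabla^{-1}\Lambda$. Given $h\in\hat\Lambda$,
take the least $r\geq0$ with $\nabla^{-r}h\in\Lambda$. If $r\geq1$, then
$\nabla^{-r}h\in\nabla^{-1}\Lambda$, which contradicts the choice of $r$. Hence
$\hat\Lambda=\Lambda$.

We have $\tW_nG=0$ because $W_{-1}\Omega_X^\bullet(\log D)=0$. Let $G_X$,
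$\Lambda_X$ and $J_X$ be the objects attached to $f:X\to\C$, with empty divisor.
The image of $G_X$ in $G$ is $\tW_{n+1}G$. The composition
$\Lambda_X\to J_X\to J_f$ is onto, again by Mayer-Vietoris. Therefore
$\Lambda=(\Lambda\cap\tW_{n+1}G)+\nabla^{-1}\Lambda$. The lattice of
$G/\tW_{n+1}G$ is the image of $\Lambda$, so this quotient has $J=0$. As noted in
\S\ref{brieskorn}, it is then zero.

By Proposition \ref{weights}, $R$ is now the monodromy filtration of $N$ centered
at $n+1$. The highest weight of a Jordan block of size $s$ is $n+s$. Hence
$\im N+R_{n+j}$ equals $S:=\im N+\ker N^j$, which proves (\ref{tamelkm}).

We regard $S$ as a mixed Hodge substructure of $\psi G$ and put $p=n+1-k$. The maps
$F^qV_1G\to F^q\psi G$ are onto for all $q$. So by (\ref{dictionary}), $J_{k,m}$ is
the inverse image of $\Gr_F^pS$ under $J_k\to J_k/J_{<k}=\Gr_F^p\psi G$. The functor
$\Gr_F$ is exact on mixed Hodge structures, and $N$ induces the multiplication by
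$f$. Therefore $\Gr_FS=\im f+\ker f^j$ in $\bigoplus_{k\in\Z}J_k/J_{<k}$, and this is
(\ref{jkm}).
\end{proof}

\section{An explicit basis of $H_C$}
\label{basis}
By Theorem \ref{general}, part 1, the graded pieces of the cohomology are cokernels
of pencils of linear maps. We need one subspace which is a complement of the image
for all values of the parameter at once. The following lemma belongs to Kronecker's
theory of pencils (see \cite[Chapter XII]{ga}).

\begin{lemm}
\label{pencil}
Let $E'\subset E$ be finite dimensional vector spaces and let $\phi:E'\to E$ be
linear. Put $E^0=E$ and $E^{s+1}=\{v\in E'\mid\phi v\in E^s\}$. Let $P^s$ be a
complement of $E^{s+1}+\phi E^{s+1}$ in $E^s$. Then
$$
E=(\phi-c)E'\oplus\bigoplus_{s\geq0}P^s
$$
for every $c\in\C$ such that $\phi-c:E'\to E$ is injective.
\end{lemm}
\begin{proof}
We have $E^1=E'$, and the $E^s$ decrease to a subspace $T\subset E'$ with
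$\phi T\subset T$. Since $\phi-c$ is injective, $T=(\phi-c)T$. From
$$
E^s=P^s+E^{s+1}+(\phi-c)E^{s+1}
$$
we get $E=\sum P^s+T+(\phi-c)E'=\sum P^s+(\phi-c)E'$. On the other hand, $\phi$
induces an injection $E^{s+1}/E^{s+2}\to E^s/E^{s+1}$ with cokernel $P^s$. Hence
$\sum\dim P^s=\dim E/E'$, and the sum is direct.
\end{proof}

\noindent{\it Proof of Theorem \ref{general}, part 2.}
Put
$$
E=J_{k,m}/J_{k,m-1},\qquad E'=(J_{k-1}\cap J_{k,m})/(J_{k-1}\cap J_{k,m-1}),
$$
and let $\phi$ be induced by $f$. For $c\notin C$ the exact sequence of part 1 for
$m-1$ injects term by term into the one for $m$. So the quotient sequence
$$
0\to E'\xrightarrow{\,\phi-c\,}E\to\Gr_F^{n+1-k}\Gr_m^WH^i(U,L_c,\C)\to0
$$
is exact. By Lemma \ref{pencil} we can take for $B_{k,m}$ any lift to
$\Lambda_{k,m}$ of a basis of $\bigoplus P^s$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{main} and Corollary \ref{cycles}.}
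We use Proposition \ref{tame} with $U=\C^{n+1}$. By the Poincar\'e lemma the module
(\ref{naive}) is $H''$, with $\nabla^{-1}d\eta=df\wedge\eta$. Thus $H''=G^n$ and
$H'=G^{n+1}$. The quotient $G/H''$ is supported on $C$, so $H_C$ is also the
localization of $G$. The periods of $\omega$ are its coordinates in a flat frame.
Hence the two definitions of $\Lambda_a$ agree for $a\geq0$.

Let us compare the two definitions of $\Lambda_{k,n+j}$ for $k\geq1$. For
$\omega\in\Lambda_k$, the vector of periods is
$t^{k-1}\exp(N\log t)[\omega]+o(t^{k-1})$, where $\Gr_k^VG$ is identified with the
unipotent part of the space of multivalued flat sections. So the periods are
$o(t^{k-1}\log^jt)$ if and only if $N^j[\omega]=0$. Next, let
$\omega'=d\eta\in\Lambda_{k-1}$. By (\ref{comm}),
$$
\nabla^{k-1}\big(f\,d\eta-(k-1)df\wedge\eta\big)=t\nabla\,(\nabla^{k-2}\omega').
$$
Hence, by (\ref{dictionary}), the forms $f\,d\eta-(k-1)df\wedge\eta$ lie in
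$\Lambda_k$, and their classes in $\Gr_k^VG\cong\psi G$ fill $NF^{p+1}\psi G$, where
$p=n+1-k$. By the strictness of morphisms of mixed Hodge structures,
$$
F^p(\im N+\ker N^j)=NF^{p+1}\psi G+F^p\ker N^j.
$$
Therefore (\ref{tamelkm}) is the space defined in the Introduction.

Formula (\ref{jkm}) is part of Proposition \ref{tame}. It shows that
$J_{k-1}\subset J_{k,m}$ for $m\geq n$, while $J_{k,m}=0$ for $m<n$ by (\ref{lkm}). The
residue of $\omega/(f-c)^k$ is the restriction of $\nabla^{k-1}\omega/(k-1)!$ to $L_c$
(see \cite[Lemma 2]{mo}). So part 1 follows from Theorem \ref{general}.

In the preceding proof we now have $E'=0$ for $m>n$, and $E=J_{k,n}$, $E'=J_{k-1}$ for
$m=n$. Thus $B_{k,m}$ is the set of the Introduction. Over $\C\setminus C$ the module
$G$ is a variation of mixed Hodge structures. So $\Gr_F^p\Gr_m^WH_C$ is the module of
sections of a vector bundle with fibers $\Gr_F^p\Gr_m^WH^n(L_c,\C)$, and sections
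which form a basis of every fiber form a basis of this module. This proves part 2.

Finally, the forms $\nabla^k\eta$ with $d\eta\in B_{k,n}$ and $k\leq\frac n2$ restrict
to a basis of $F^{\frac n2+1}\cap W_n$. Corollary \ref{cycles} follows because
$\frac{\partial}{\partial t}\int_{\delta_t}\eta=\int_{\delta_t}\nabla\eta$. \qed

\section{Examples and applications}
\label{examples}
\begin{exam}\rm
\label{strong}
(Strongly tame polynomials) Let $g$ be the last quasi-homogeneous piece of $f$, with
weights $w_i$ normalized so that $\deg g=1$. Let $x^\beta$, $\beta\in I$, be a monomial
basis of the Milnor algebra of $g$. Put $\omega_\beta=x^\beta dx$ and
$A_\beta=\sum(\beta_i+1)w_i$, and let $\eta_\beta$ be the contraction of $\omega_\beta$
with $\sum w_ix_i\partial_{x_i}$, so that $d\eta_\beta=A_\beta\omega_\beta$. By
\cite[Proposition 1]{mo} the $\omega_\beta$ and the $\eta_\beta$ are $\C[t]$-bases of
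$H''$ and $H'$.

As $t\to+\infty$, the polynomial $t^{-1}f(t^{w_1}x_1,\ldots,t^{w_{n+1}}x_{n+1})$ tends
to $g$. So each cycle $\delta$ of $\{g=1\}$ gives a family of cycles $\delta_t$ in $L_t$
with
$$
\int_{\delta_t}\frac{\omega_\beta}{df}=
t^{A_\beta-1}\Big(\int_\delta\frac{\omega_\beta}{dg}+o(1)\Big).
$$
The period matrix of $\{g=1\}$ is invertible. It follows that
$$
A\Big(\sum_\beta p_\beta(t)\omega_\beta\Big)=\max_\beta(\deg p_\beta+A_\beta)
$$
and that $N=0$. Hence $\Lambda_{k,n}=\Lambda_{<k}$ and $\Lambda_{k,n+1}=\Lambda_k$. In
weight $n+1$ we can take the forms $\nabla^k\eta_\beta$, $A_\beta=k$, as in \cite{mo}. In
weight $n$ the space $J_{<k}/(f-c)J_{k-1}$ is a graded piece of the Jacobian ring of the
homogenization of $f-c$. In \cite{mo} one chooses a monomial basis of it for one value of
$c$, whereas Lemma \ref{pencil} gives a basis for all regular values.
\end{exam}

\begin{exam}\rm
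($f=x^2+y^2+z^2+xyz$) Let $f$ be a convenient polynomial which is non-degenerate for its
Newton polyhedron $\Delta$ at infinity. Then $f$ is tame, and $\Lambda_a$ is spanned by
the forms $x^\beta dx$ with $\beta+(1,\ldots,1)\in a\Delta$ (see \cite[\S12]{sab}). For
the polynomial in the title, put $\omega=dx\wedge dy\wedge dz$ and identify $J$ with the
Milnor algebra. We have $C=\{0,4\}$ and
$$
J_{<1}=0,\quad J_1=\langle1\rangle,\quad J_{<2}=\langle1,x,y,z\rangle,\quad
J_2=J=\langle1,x,y,z,xyz\rangle,
$$
with $f=-\frac12xyz$ in $J$. By (\ref{jkm}), $J_{1,3}=0$, $J_{1,4}=J_1$ and $J_{2,2}=J$.
For $k=m=2$ we can take $P^0=\langle x,y,z\rangle$ and $P^1=\langle1\rangle$. So for all
$c\neq0,4$ the residue of $\omega/(f-c)$ generates $\Gr_4^WH^2(L_c,\C)$, and the residues
of
$$
\frac{\omega}{(f-c)^2},\quad\frac{x\omega}{(f-c)^2},\quad
\frac{y\omega}{(f-c)^2},\quad\frac{z\omega}{(f-c)^2}
$$
form a basis of $W_2H^2(L_c,\C)$. The weight $n+2$ does not occur for strongly tame
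polynomials, so this example is not covered by \cite{mo} in any system of coordinates.
\end{exam}

\begin{exam}\rm
(Lefschetz pencils) Let $U$ be the complement of a smooth member of a Lefschetz pencil of
hyperplane sections of a projective manifold of dimension $n+1$. Let $f:U\to\C$ be the
function defined by the pencil, and let $\mu$ be the number of its critical points. By
Lefschetz's theory $H_{n+1}(U,L_c,\Z)$ is freely generated by $\mu$ thimbles, so $f$ is
tame and Proposition \ref{tame} applies. Here $J\cong\C^\mu$, and $f$ acts diagonally by
the critical values. We obtain a basis of $H^{n+1}(U,L_c,\C)$ compatible with the mixed
Hodge structure for all regular values $c$. Since $H^{n+1}(U,\C)$ has weights $\geq n+1$,
the elements of weight $n$ form a basis of $W_n$ of the cokernel of
$H^n(U,\C)\to H^n(L_c,\C)$.
\end{exam}

\noindent{\it Proof of Theorem \ref{sharp}.}
1. We first recall why $H''$, and so $H'$, is free of finite rank. It is contained in
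$G^p=F^pG$ for $p\ll0$, hence finitely generated. A torsion element has zero periods, so
it lies in $\Lambda_0\cong F^{n+1}V_1G$. This space is zero because $G=M$ and
$\mathcal F^{n+1}=0$.

By definition the submodules $F^pH$ and $W_mH$ are saturated, and $W_{n-1}H=0$. Hence
$\Gr_F^p\Gr_n^WH$ has no torsion and is free. Since $\tW_{n+1}G=G$, the quotient $G/W_nG$
is a constant module $K[t]$. Let $\pi:G\to K[t]$ be the projection. For $m\geq n$ we have
$W_mH=H\cap W_mG$ and
\begin{equation}
\label{inclusion}
\pi(H\cap F^pW_mG)\subset\pi(F^pH\cap W_mH)\subset(F^pW_mK)[t]=\pi(F^pW_mG).
\end{equation}
If these inclusions are equalities for all $p\leq n$ and all $m$, then
$\Gr_F^p\Gr_m^WH=(\Gr_F^p\Gr_m^WK)[t]$ is free for $m>n$.

For $n=1$ the Hodge structure $K$ is of type $(1,1)$ and $F^1G\subset G^1=H''$, so we have
equality for $H=H''$. Suppose next that $J_{<1}$ generates $J$. By (\ref{dictionary2}) we
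have $\Lambda_{<1}\subset F^nW_nG$, and so $G^n=F^nW_nG+G^{n+1}$. Applying $\nabla^{n-p}$
we get $G^p=F^pW_nG+G^{p+1}$ for all $p\leq n$, and then $G^p=F^pW_nG+H'$ by induction.
Since $F^pW_mG\subset G^p$, every element of $F^pW_mG$ can be moved into $H'$ by
subtracting an element of $F^pW_nG$. This gives equality in (\ref{inclusion}) for both $H'$
and $H''$.

\medskip
2. The polynomial is strongly tame, with weight $\frac1{3n}$ for the $x_i$ and $\frac13$
for $y$. We take $k=1$ if $H=H'$, and $k=2$ if $H=H''$ and $n\geq2$. Put
$$
e_0=(x_1\cdots x_n)^{3k-2}\,dx_1\wedge\cdots\wedge dx_n\wedge dy,\qquad e_1=ye_0.
$$
These are two of the forms $\omega_\beta$ of Example \ref{strong}, with $A(e_0)=k$ and
$A(e_1)=k+\frac13$. The group which multiplies the $x_i$ by $3n$-th roots of unity
preserves $f$, and hence $\nabla$, $F$ and $W$. The forms $e_0,e_1$ are a basis of the
eigenspace of $H''$ for one character $\chi$. The eigenspace $H_\chi$ is a direct summand
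of $H$, compatibly with both filtrations, and it has the basis $b_l=\nabla^{k-2}e_l$,
$l=0,1$.

The Euler field $\xi=\frac y3\partial_y+\sum\frac{x_i}{3n}\partial_{x_i}$ satisfies
$\xi f=f+2y$. Contracting $e_l$ with $\xi$ gives $(f+2y)e_l=A(e_l)\nabla^{-1}e_l$. Moreover
$(y^2-1)e_0=0$ in $H''$, since this form is the product of $df$ and an exact $n$-form.
Therefore
$$
te_0+2e_1=k\nabla^{-1}e_0,\qquad 2e_0+te_1=\big(k+\tfrac13\big)\nabla^{-1}e_1.
$$
In both cases these relations become, after applying $\nabla^{k-1}$,
\begin{equation}
\label{system}
t\nabla b_0+2\nabla b_1=b_0,\qquad 2\nabla b_0+t\nabla b_1=\tfrac43b_1.
\end{equation}

Put $u=\nabla b_0=\nabla^{k-1}e_0$. We apply Theorem \ref{main} to the $\chi$-part of the
cohomology of a regular fiber, which has dimension two. The line $F^{n+1-k}$ is spanned by
$u$ and is complementary to $W_n$, and $F^{n-k}$ is the whole space. By (\ref{system}),
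$$
(t^2-4)u=tb_0-\tfrac83b_1.
$$
The right hand side is a primitive vector of $H_\chi$, so it generates $F^{n+1-k}H_\chi$.

Consider the projection $\pi:G_\chi\to G_\chi/W_n\cong\C[t]$, which commutes with $\nabla$.
Since $u\in V_1G$, its image is a non-zero constant, and we normalize it to be $1$. Put
$p_l=\pi(b_l)$. Then $p_0'=1$, and (\ref{system}) gives $t+2p_1'=p_0$ and
$2+tp_1'=\frac43p_1$. The only polynomial solution is $p_1=\frac32$, $p_0=t$. Hence
$$
\pi(F^{n-k}H_\chi)=\pi(H_\chi)=\C[t],\qquad\pi(F^{n+1-k}H_\chi)=(t^2-4)\C[t],
$$
and so $\Gr_F^{n-k}\Gr_{n+1}^WH_\chi\cong\C[t]/(t^2-4)$.

\medskip
3. The weights of $x$ and $y$ are $\frac14$ and $\frac12$. The only monomial basis is
$1,x,x^2$, with $A_\beta=\frac34,1,\frac54$. In $J=\C[x]/(x^3+x+1)$ we have
$$
f=x^2+3x,\qquad fx=3x^2-x-1,\qquad fx^2=-x^2-4x-3.
$$
So $C$ is the set of zeros of $S(t)=t^3+2t^2+19t+29$. By Theorem \ref{main}, for
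$c\notin C$,
$$
\Gr_F^0\Gr_1^WH^1(L_c,\C)\cong J/(f-c)\langle1,x\rangle.
$$
This quotient is identified with $\C$ by the linear form $\ell_c$ with
$$
\ell_c(1)=c+10,\qquad\ell_c(x)=3c-1,\qquad\ell_c(x^2)=c^2+c+3.
$$
The basis of this piece given by \cite[Theorem 1]{mo} consists of a single form
$\nabla^2\eta_\beta=A_\beta\nabla\omega_\beta$, which fails to be a generator at the
regular values $c$ with $\ell_c(x^\beta)=0$. Each of the three polynomials above has a
zero, and none of these zeros is a critical value. Indeed, $S(-10)=-961$, $S(\frac13)>0$
and $S\equiv15t+26$ modulo $t^2+t+3$. Hence $\tilde C\neq C$ for every choice. The
statement $(*)$ would give $\tilde C=C$ in the proof of \cite[Theorem 1]{mo}, and so it is
false for this $f$. \qed

\medskip
In the last example the construction of Theorem \ref{main}, for $k=2$, gives
$E^1=\langle1,x\rangle$, $E^2=\langle3-x\rangle$, $E^3=0$ and
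$B_{2,1}=\{(3-x)\,dx\wedge dy\}$. This agrees with the fact that $\ell_c(3-x)=31$ for all
$c$.

\end{document}
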